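\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rname}{}
\newtheorem*{rinner}{\rname}
\newenvironment{restated}[1]{\renewcommand{\rname}{#1}\begin{rinner}}{\end{rinner}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\mathfrak p}

\title{Surjective Specializations of Post-Critically Infinite pfIMGs}
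\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational map over a number field with an infinite critical orbit. We show that its arboreal representation surjects onto the profinite iterated monodromy group (pfIMG) for a density one set of base points, provided the geometric pfIMG has finitely many open subgroups of each index. This is unconditional, and applies for instance to every such map with monodromy group $A_d$, $d\geq5$. For all other post-critically infinite maps we prove the same conclusion assuming Vojta's conjecture, with no hypothesis on the degree, the monodromy, or the relations among critical orbits.

Both results rest on a structure theorem: every proper quotient of the geometric pfIMG of a post-critically infinite map is virtually nilpotent.
\end{abstract}

\section{Introduction}

Let $f$ be a rational map of degree $d\geq 2$ over a number field $K_0$. By Hilbert's Irreducibility Theorem, for each fixed $n$ the Galois group of $f^n(x)=t$ survives most specializations $t\mapsto a\in K_0$. A question going back to Odoni~\cite{Odo} is whether one specialization can preserve the group for all $n$ at once. When this happens, the arboreal Galois group at $a$ is the whole arithmetic pfIMG, and the specialization is called \emph{surjective}.

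Benedetto, Ghioca, Juul and Tucker~\cite{BGJT} and Adams~\cite{Ada} obtain surjective specializations when the pfIMG has an open Frattini subgroup. This forces the group to be finitely generated and virtually pronilpotent, and Adams shows that the second condition is very restrictive. Here we treat arbitrary post-critically infinite maps, with no condition on the Frattini subgroup.

\subsection{Summary of Results}

A profinite group is \emph{small} if it has finitely many open subgroups of each index. Topologically finitely generated groups are small. ``Almost all'' refers to density one with respect to the height.

\begin{restated}{Theorem~\ref{thm:main}}
Let $f$ be a post-critically infinite rational map over a number field $K_0$. Suppose that either
\begin{enumerate}
\item[(1)] the geometric pfIMG of $f$ is small, or
\item[(2)] Vojta's Conjecture~\ref{conj:vojta} holds in dimension at most three.
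\end{enumerate}
Then the specialization at $a$ is surjective for almost all $a\in\PP^1(K_0)$.
\end{restated}

Hypothesis (1) can often be verified on the first level of the tree.

\begin{restated}{Corollary~\ref{cor:examples}}
Let $f$ be post-critically infinite. Suppose that no abelian composition factor of the geometric monodromy group of $f$ has order dividing the local degree of $f$ at a wandering critical point. Then, unconditionally, almost all specializations are surjective. In particular, this holds whenever the geometric monodromy group is a nonabelian simple group.
\end{restated}

The geometric input, proved in Section~\ref{sec:quotients}, is the following.

\begin{restated}{Theorem~\ref{thm:quotients}}
Let $G$ be the geometric pfIMG of a post-critically infinite map. Then $G/N$ is virtually nilpotent for every nontrivial closed normal subgroup $N$.
\end{restated}

The Frattini argument therefore applies to every finitely ramified quotient of the pfIMG, even when it fails for the pfIMG itself. In Section~\ref{sec:local} we use congruences with preperiodic points to apply it at all vertices of the tree simultaneously. Section~\ref{sec:full} shows that this suffices when $G$ is small, and that in general it suffices to add one ramified prime for each wandering post-critical point. Section~\ref{sec:primes} produces these primes, by a sieve at low levels and by Vojta's conjecture at high levels. In Section~\ref{sec:applications} we also obtain finite index for generic maps over fields of large degree from the ordinary $abc$ conjecture.

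We do not know how to remove the conjecture from case (2). Generic maps, including the post-critically infinite maps $x^2+c$, fall under that case. Remark~\ref{rem:sharp} explains why local conditions alone cannot handle them. Post-critically finite (PCF) maps are not treated in this paper.

\subsection{Context}

Specially constructed polynomials with surjective arboreal representations are known in every degree~\cite{Sto,Loo,BJ,Kad,Spe}. For a given map, unconditional results valid for almost all base points seem to have been confined to the PCF case~\cite{BGJT,Ada}. K\"onig, Neftin and Rosenberg~\cite{KNR} obtain large specializations for some PCF polynomials with nonsolvable monodromy. They point out that in general it is unknown whether infinitely many base points have large kernels at even infinitely many levels. Corollary~\ref{cor:examples} gives full surjectivity for post-critically infinite maps with alternating monodromy. Some arithmetic beyond hilbertianity is needed for the general question, by the counterexamples of Dittmann--Kadets~\cite{DK} and Gotshall~\cite{Got}.

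The closest predecessor of case (2) is Hindes' theorem~\cite{Hin} that Vojta's conjecture reduces surjectivity to a finite level in one-parameter families of quadratic polynomials. Conditional finite index theorems are known for quadratic and cubic polynomials~\cite{GNT,BT,JKLMTW}. They assume $abc$ and eventual stability, and in the cubic case Vojta's conjecture as well. We follow these papers in seeking primitive primes. The use of Vojta's conjecture to bound common divisors of two orbits is due to Huang~\cite{Hua}; we need a version that is uniform in the base point.

On the geometric side, ramification over wandering points has been used to separate the branches of the tree since~\cite{Odo,JKMT}. Zhu~\cite{Zhu} recently proved that the pfIMG of a polynomial is of finite type when all its finite critical points wander. Lemma~\ref{lem:branch} is a group-theoretic form of \cite[Proposition 3.4]{Zhu}. Theorem~\ref{thm:quotients} applies to all rational maps and needs just one wandering critical point. Our use of preperiodic points is modeled on Zannier's use of torsion points in~\cite{Zan}.

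\subsection{Notation}

\begin{enumerate}
\item $P=\{f^n(c): c\text{ critical},\ n\geq1\}$ is the post-critical set, \emph{assumed infinite throughout}. A point is \emph{wandering} if its forward orbit is infinite.
\item $K$ is the field generated over $K_0$ by the critical points, so $P\subseteq\PP^1(K)$.
\item $h$ is the absolute logarithmic height and $\hat h$ the canonical height. Thus $h(f^n(x))=d^n\hat h(x)+O(1)$, and $\hat h(x)>0$ if $x$ wanders. Densities are limits of proportions among the $a\in\PP^1(K_0)$ with $h(a)\leq\log B$, as $B\to\infty$. The set $P$ has density zero.
\item $T$ is the tree of iterated preimages of a transcendental $t$, with levels $T_n=f^{-n}(t)$, and $\Omega=K(f^{-\infty}(t))$.
\item $A=\Gal(\Omega/K(t))$ and $G=\Gal(\bar K\Omega/\bar K(t))\trianglelefteq A$ are the arithmetic and geometric pfIMGs. The quotient $A/G$ is the Galois group of the constant field $\widehat K_f=\Omega\cap\bar K$ over $K$. Only primes at most $d$ divide the order of $A$.
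\item All subgroups are closed. We write $H_v$ for the stabilizer of a vertex, $H_{(n)}$ for the pointwise stabilizer of $T_n$, $H'$ for the commutator subgroup, $H^e$ for the subgroup generated by $e$th powers, and $\Phi(H)$ for the Frattini subgroup.
\item $S$ is the finite set of primes of $K$ that are ramified over $\QQ$, have residue characteristic at most $d$, or are of bad reduction for $f$.
\item For $x,y\in\PP^1(K_\p)$ in coprime integral coordinates, $(x\cdot y)_\p=v_\p(x_0y_1-x_1y_0)$. The \emph{weight} of $\p$ is $\wt(\p)=\log N\p/[K:\QQ]$, and the weight of a set of primes is the sum of their weights. For $x\neq y$ in $\PP^1(K)$, the product formula gives
\begin{equation}\label{eq:liouville}
\sum_\p (x\cdot y)_\p\wt(\p)\leq h(x)+h(y)+\log 2.
\end{equation}
\end{enumerate}

\section{Preliminaries}

We use the self-similar structure described in \cite[Section 2]{Ada}. Fix a consistent system of paths, that is, $\bar K$-isomorphisms $\lambda_v:\bar K(f^{-\infty}(v))\to\bar K\Omega$ with $\lambda_v(v)=t$ which are compatible with composition. Each identifies the subtree over $v$ with $T$. Restriction to that subtree gives a surjection $\pi_v:A_v\to A$ with $\pi_v(G_v)=G$. The group $G$ is transitive on every level.

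For $g\in\Aut T$, let $v*g$ act as $g$ on the subtree over $v$ and trivially elsewhere. For $\sigma\in A$ we have
\[
\sigma(v*g)\sigma^{-1}=\sigma(v)*(\sigma_vg\sigma_v^{-1}),\qquad \sigma_v=\lambda_{\sigma(v)}\sigma\lambda_v^{-1}\in A.
\]

For $a\in\PP^1(K)\setminus P$, choose a place of $\Omega$ over $t=a$ and let $D_a\subseteq A$ be its decomposition group. The place is unramified. It gives bijections $T_n\to f^{-n}(a)$, written $v\mapsto\beta_v$, and identifies $D_a$ with $\Gal(K(f^{-\infty}(a))/K)$. Its residue field contains $\widehat K_f$, so $D_aG=A$. Hence a specialization is surjective exactly when it contains $G$, and it has finite index if it contains an open subgroup of $G$. The same holds over $K_0$, and passing from $K$ to $K_0$ only enlarges $D_a$. So it is enough to prove our theorems for the groups over $K$, with $a$ ranging over $\PP^1(K_0)$.

\begin{lemma}\label{lem:point}
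Let $M\subseteq A$ be open, and let $\phi:Y\to\PP^1_K$ be the corresponding cover. If $\pi_v((D_a)_v)\subseteq M$, then $\beta_v\in\phi(Y(K(\beta_v)))$.
\end{lemma}
\begin{proof}
The fixed field of $\pi_v^{-1}(M)$ is a copy of the function field of $Y$, lying over $K(v)$. It is fixed by the decomposition group $(D_a)_v$ of our place over $K(v)$. So the place has the same residue field on it as on $K(v)$, namely $K(\beta_v)$.
\end{proof}

The next fact appears in \cite[Section 2]{BGJT}.

\begin{lemma}\label{lem:gauss}
For $\p\notin S$, the Gauss valuation of $K(t)$ at $\p$ is unramified in $\Omega$. Consequently $A/G$ is small.
\end{lemma}
\begin{proof}
The reduction of $f^n$ is separable of degree $d^n$. So the valuation is unramified in each $K(v)$, and hence in their compositum. Thus $\widehat K_f/K$ is unramified outside $S$, and the Hermite--Minkowski theorem applies.
\end{proof}

We use the standard inclusion $\Phi(U)\subseteq\Phi(\Gamma)$ for $U\trianglelefteq\Gamma$, and the fact that a profinite group is small if and only if an open subgroup is small; see~\cite{FJ}.

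\begin{lemma}\label{lem:nilpotent}
Let $\Gamma$ be small and virtually nilpotent, with order divisible by finitely many primes. Then $\Phi(\Gamma)$ is open, and $\Gamma$ has a torsion-free open subgroup.
\end{lemma}
\begin{proof}
An open normal nilpotent subgroup $U$ is a finite product of nilpotent pro-$p$ groups. These are small, hence finitely generated. Each has an open Frattini subgroup and a finite torsion subgroup, and both claims follow.
\end{proof}

\section{Wandering Inertia and Quotients of pfIMGs}\label{sec:quotients}

\subsection{A Branching Subgroup}

Call two wandering critical points equivalent if their forward orbits meet, and let $r\geq1$ be the number of classes. For $1\leq i\leq r$, choose a point $b_i$ in the strict forward orbit of every member of the $i$th class, and put $b_{i,j}=f^j(b_i)$ for $j\geq0$. These points are distinct. A critical orbit can reach $b_{i,j}$ only by passing through $b_i$. Therefore $b_{i,j+1}$ is not a critical value, and its only preimage in $P$ is $b_{i,j}$.

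\begin{definition}
Let $P_n=P\setminus\{b_{i,j}:1\leq i\leq r,\ j\geq n\}$, a finite set. Let $R_n\subseteq G$ be generated by all inertia groups over the points of $P\setminus P_n$, and put $R=R_0$.
\end{definition}

Each $R_n$ is normal in $A$. Its fixed field is unramified outside $P_n$, so $G/R_n$ is finitely generated. An inertia group over $b_{i,j}$ is nontrivial and cyclic. Its order divides the product of the local degrees at the wandering critical points, because a wandering orbit visits each point at most once.

\begin{lemma}\label{lem:branch}
The inertia groups over $b_{i,j+n}$ are exactly the groups $v*I$, where $v\in T_n$ and $I$ is an inertia group over $b_{i,j}$. Hence
\[R_{n+m}=\prod_{v\in T_n}v*R_m,\qquad R_n\subseteq G_{(n)}.\]
\end{lemma}
\begin{proof}
By induction we may take $n=1$. Fix a place over $t=b_{i,j+1}$. This is not a critical value, so the inertia group fixes $T_1$. For each $w\in T_1$, it restricts onto the inertia group of $\bar K(f^{-\infty}(w))/\bar K(w)$ at this place. Exactly one $v\in T_1$ specializes into $P$, namely to $b_{i,j}$, and the restriction is trivial for all other $w$. So the inertia group has the form $v*I$. Conjugating by $G$ gives all $v$ and $I$.
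\end{proof}

The first part of the next lemma is Grigorchuk's double commutator argument~\cite{Gri}. For the second, compare~\cite{Abe}.

\begin{lemma}\label{lem:normal}
Let $N\trianglelefteq G$ act nontrivially on $T_k$. Then $N\supseteq R_k'=\prod_{v\in T_k}v*R'$. Moreover $N'\neq1$, and $N^e\neq1$ for every $e\geq1$.
\end{lemma}
\begin{proof}
Let $v\in T_k$. Since $N$ is normal and $G$ is transitive, some $g\in N$ moves $v$. For $x,y\in v*R$, the element $gx^{-1}g^{-1}$ is supported over $g(v)$ and commutes with $x$ and $y$. So $[x,y]=[[x,g],y]\in N$.

Also $[x,g]\neq1$ if $x\neq1$. Applied to the normal subgroup $R$, this shows $R'\neq1$. Taking $x\in v*R'$ then shows $N'\neq1$.

Suppose $N^e=1$. Choose $g\in N$ and a vertex $w$ whose $g$-cycle has the largest possible length $L$. Every vertex over $w$ then has cycle length $L$. So $\pi_w(g^L)=1$, and we may assume $w$ has level at least $k$. Take $1\neq x\in R'$ and put $g_1=g\,(w*x)\in N$. The $g_1$-cycle of $w$ has length $L$, and $\pi_w(g_1^L)=x\neq1$. Thus $g_1$ has a longer cycle, a contradiction.
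\end{proof}

\subsection{Proper Quotients}

\begin{theorem}\label{thm:quotients}
Let $G$ be the geometric pfIMG of a post-critically infinite map. Then $G/N$ is virtually nilpotent for every nontrivial closed normal subgroup $N$.
\end{theorem}
\begin{proof}
Choose $k$ such that $N$ acts nontrivially on $T_k$. Choose a wandering critical point $c$ and $l\geq1$ with $f^l(c)\notin P_k$. Fix $n\geq\max(k,l)$ with $d^{n-l}\geq|P_k|$. For $v\in T_n$, let $C_v$ be the kernel of $\pi_v:G_v\to G$. Its fixed field is $\bar K(f^{-\infty}(v))$. We claim that $C_vN$ is open.

Let $u\in T_k$ lie under $v$. The group $C_v$ contains $w*R$ for all $w\in T_k\setminus\{u\}$, and $N$ moves $u$. Hence $C_vN\supseteq R_k$. The fixed field of $G_vN$ lies between $\bar K(t)$ and $\bar K(v)$, so it gives a curve $Y$ of genus zero and a factorization
\[f^n:\ \PP^1\xrightarrow{\ \psi\ }Y\xrightarrow{\ \phi\ }\PP^1.\]
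The group $C_vN$ is normal in $G_vN$. Let $Z\to Y$ be any finite Galois cover inside the fixed field of $C_vN$, with ramification index $\nu(y)$ over $y$. Both $Y$ and $Z$ are unramified over $\PP^1\setminus P_k$. Put $\theta=\sum_y(1-1/\nu(y))$. We estimate the ramification of $\psi$ in two parts.

First consider the points over $P_k$. The function field of $Z$ lies in $\bar K(f^{-\infty}(v))$, which is unramified over $\bar K(v)$ outside $P$. So $\nu(\psi(z))$ divides the local degree $e_\psi(z)$ for every $z\notin P$. If $z\in P$ and $f^n(z)\in P_k$, then $z\in P_k$, because $P\setminus P_k$ is forward invariant. Therefore
\[\sum_{f^n(z)\in P_k}(e_\psi(z)-1)\geq\theta\deg\psi-|P_k|.\]
Next, suppose $f^{n-l}(z)=c$. Then $f^n(z)\notin P_k$, so $e_\psi(z)=e_{f^n}(z)\geq2e_{f^{n-l}}(z)$. These points contribute at least $d^{n-l}\geq|P_k|$ to the ramification.

Riemann--Hurwitz for $\psi$ now gives $2\deg\psi-2\geq\theta\deg\psi$. For $Z\to Y$ it gives $(2-\theta)\deg(Z/Y)\leq2$. Hence $\deg(Z/Y)\leq\deg\psi$, which proves the claim.

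The groups $E_v=C_v\cap G_{(n)}$ for $v\in T_n$ are normal in $G_{(n)}$ and have trivial intersection. By the claim, $U=\bigcap_{v\in T_n}E_vN$ is open. Modulo $N$, an iterated commutator of $d^n$ elements of $U$ can be written with one entry from each $E_v$. Such a commutator lies in $\bigcap_vE_v=1$. So $U/N$ is nilpotent.
\end{proof}

\begin{corollary}\label{cor:maximal}
For each $m$, only finitely many maximal open subgroups $M\subset A$ satisfy $M\supseteq R_m$ and $MG=A$.
\end{corollary}
\begin{proof}
Let $\Phi$ be the preimage in $G$ of $\Phi(G/R_m)$. It is normal in $A$, and it is open in $G$ by Theorem~\ref{thm:quotients} and Lemma~\ref{lem:nilpotent}. Since $\Phi(G/R_m)\subseteq\Phi(A/R_m)$, each such $M$ contains $\Phi$, and so has index at most $[G:\Phi]$. The group $A/\Phi$ has an open subgroup which maps isomorphically onto an open subgroup of $A/G$. So it is small by Lemma~\ref{lem:gauss}.
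\end{proof}

\begin{corollary}\label{cor:small}
$G$ is small if and only if $R'\supseteq R_m$ for some $m$.
\end{corollary}
\begin{proof}
If $G$ is small, then $G/R'$ has a torsion-free open subgroup, by Theorem~\ref{thm:quotients} and Lemma~\ref{lem:nilpotent}. For large $m$ that subgroup contains the image of $R_m\subseteq G_{(m)}$. This image is generated by finite groups, so it is trivial.

Conversely, suppose $R'\supseteq R_m$. A normal subgroup of index less than $d^k$ acts nontrivially on $T_k$, so it contains $R_k'\supseteq R_{k+m}$. There are finitely many such subgroups because $G/R_{k+m}$ is finitely generated.
\end{proof}

\section{Full Subgroups}\label{sec:full}

An open Frattini subgroup lets one recognize the whole group by a finite test at the root. Our substitute is to make the same test at every vertex.

\begin{definition}
Let $m\geq1$. A subgroup $H\subseteq A$ is \emph{$m$-full} if it is transitive on every level and $\pi_v(H_v)R_m=A$ for every vertex $v$, including the root.
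\end{definition}

\begin{lemma}\label{lem:rigid}
If $H$ is $m$-full and $v\in T_n$, then $\{g\in R: v*g\in HR_{n+m}\}$ is a normal subgroup of $A$ containing $R_m$.
\end{lemma}
\begin{proof}
It contains $R_m$ by Lemma~\ref{lem:branch} and is normalized by $\pi_v(H_v)$. These two groups generate $A$.
\end{proof}

\begin{proposition}\label{prop:inertia}
Let $H$ be $1$-full and $n\geq0$. If $HR_{n+1}$ contains an inertia group over $b_{i,n}$ for each $i$, then $HR_{n+1}=HR_n$.
\end{proposition}
\begin{proof}
Let $v\in T_n$ and $N=\{g\in R:v*g\in HR_{n+1}\}$. By Lemma~\ref{lem:branch} and the transitivity of $H$, the group $N$ contains an inertia group over each $b_i$. By Lemma~\ref{lem:rigid} it contains all of them, and also $R_1$. So $N=R$. As $v$ was arbitrary, $HR_{n+1}\supseteq R_n$.
\end{proof}

When $G$ is small, the inertia groups are not needed.

\begin{proposition}\label{prop:smallfull}
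If $G$ is small, then there is an $m$ such that the only $(m+1)$-full subgroup is $A$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:quotients}, $R/R_1$ is virtually nilpotent. So we can fix $e$ and $s$ such that $\W(R)\subseteq R_1$, where $\W(\Gamma)$ denotes the $s$th derived subgroup of $\Gamma^e$. The operation $\W$ preserves inclusions and commutes with homomorphic images and finite products. In particular $\W(R_j)\subseteq R_{j+1}$ for all $j$.

Repeated use of Lemma~\ref{lem:normal} shows $\W(R)\neq1$. Choose $k$ such that $\W(R)$ acts nontrivially on $T_k$. By Corollary~\ref{cor:small}, we can choose $m\geq k$ with $R_m\subseteq R_k'$.

Let $H$ be $(m+1)$-full. We show by induction that $HR_n=A$ for all $n\geq m$, which implies $H=A$. The case $n=m$ follows from fullness at the root. Suppose $HR_n=A$, and put $J=HR_{n+1}$. Fix $u\in T_{n-m}$, and let
\[
E=(u*R)R_n=(u*R)\times\prod_{w\in T_{n-m}\setminus\{u\}}w*R_m,\qquad C=J\cap E.
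\]
Since $JR_n=A$, we have $CR_n=E$. Hence $\pi_u(C)R_m=R$.

For $w\neq u$ we have $\pi_w(\W(C))\subseteq\W(R_m)\subseteq R_{m+1}$, and $J$ contains $w*R_{m+1}$. So we may delete these coordinates from any element of $\W(C)$ and remain in $J$. This shows that
\[N=\{g\in R:u*g\in J\}\supseteq\W(\pi_u(C)).\]
As $R_m$ is trivial on $T_k$, the groups $\W(\pi_u(C))$ and $\W(R)$ induce the same permutation group on $T_k$. So $N$ acts nontrivially there. It is normal by Lemma~\ref{lem:rigid}, and Lemma~\ref{lem:normal} gives $N\supseteq R_k'\supseteq R_m$. Thus $J\supseteq u*R_m$ for every $u$. Hence $J\supseteq R_n$ and $J=A$.
\end{proof}

\section{Local Conditions}\label{sec:local}

This section shows, unconditionally, that $D_a$ is $m$-full for almost all $a$. We start with a fourth moment sieve, which is used again in Section~\ref{sec:primes}.

\begin{lemma}\label{lem:sieve}
Let $\mathcal P$ be a set of primes of $K$ with $K_\p=\QQ_p$, lying over distinct rational primes $p\leq B^{1/12}$. Suppose $\mu=\sum_{\mathcal P}1/p\geq1$, and choose $x_\p\in\PP^1(K_\p)$ for each $\p\in\mathcal P$. Among the $a\in\PP^1(K_0)$ with $h(a)\leq\log B$, the proportion with $(a\cdot x_\p)_\p\neq1$ for all $\p\in\mathcal P$ is $O(\mu^{-2})$. The constant depends only on $K_0$.
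\end{lemma}
\begin{proof}
Every $a$ of this height has coordinates $(a_0,a_1)$ in a cube of side $\asymp B$ in the lattice $\OO_{K_0}^2$. By Schanuel's theorem, the number of such $a$ is comparable to the number of points of the cube; see \cite[\S\S2.5, 13.4]{Ser}. So we may count in the cube.

Let $E_\p$ be the event that $(a_0,a_1)$ is nonzero modulo $\p$ and $([a_0:a_1]\cdot x_\p)_\p=1$. This is a condition modulo $p^2$ of density $\rho_\p=(1-1/p)^2/p$. By the Chinese remainder theorem, up to four distinct events occur together with frequency $\prod\rho_\p+O(B^{8/12}/B)$. There are at most $B^{4/12}$ quadruples of primes. So the fourth moment of $\sum_\p(1_{E_\p}-\rho_\p)$ is within $O(1)$ of its value for independent events, which is at most $3\mu^2+\mu$. If no event occurs, this sum has absolute value at least $\mu/4$. Apply Markov's inequality.
\end{proof}

We will twice use the following form of Eisenstein's criterion, which follows from Weierstrass preparation. Let $\OO$ be the ring of integers of a finite unramified extension of $\QQ_p$. If $\Psi\in\OO[[x]]$ is nonzero modulo $p$ and $v_p(\Psi(0))=1$, then $\Psi$ has a root of positive valuation in a totally ramified extension.

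In the next two statements, $\phi:Y\to\PP^1_K$ is a cover of degree at least two, with $Y$ smooth, projective and geometrically irreducible. Call a prime \emph{good} if it does not lie over $S$ and $\phi$ reduces to a separable cover of the same kind and degree. All but finitely many primes are good.

\begin{lemma}\label{lem:preperiodic}
There is a preperiodic point $y\in\PP^1(\bar K)$, not a branch point of $\phi$, such that some element of $\Gal(\bar K/K(y))$ has no fixed point on $\phi^{-1}(y)$.
\end{lemma}
\begin{proof}
Reduce modulo a good prime $\p$, of residue characteristic $p$. The curve $\bar Y\times_{\PP^1}\bar Y$ has a geometric component other than the diagonal. Let $\FF_q$ be an extension of the residue field over which this component, the critical points of $\bar f$, and the branch points of $\bar\phi$ are all defined. Let $Q=q^s$, where $s>d$ is a large prime.

By the Weil bounds, $\bar Y(\FF_Q)$ has $Q+O(\sqrt Q)$ points, and contains at least $Q-O(\sqrt Q)$ ordered pairs of distinct points with the same image. So its image omits a positive proportion of $\PP^1(\FF_Q)$. Choose an omitted point $\bar y\notin\PP^1(\FF_q)$. We always have $[\FF_q(z):\FF_q(\bar f(z))]\leq d<s$. Hence the orbit of $\bar y$ avoids $\PP^1(\FF_q)$, and in particular contains no critical point.

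Let $\bar z$ be a periodic point of this orbit. Let $L\supseteq K_\p$ be the unramified extension of $\QQ_p$ with residue field $\FF_Q$, and $\OO$ its ring of integers. We lift $\bar z$ to a periodic point without enlarging the residue field, using a quotient of iterates as in~\cite{Lub}. The multiplier of $\bar z$ is nonzero. So on the residue disc of $\bar z$, some iterate of $f$ is a series $F\in\OO[[x]]$ with $F(0)\equiv0$ and $F'(0)\equiv1$ modulo $p$.

For $x\in p\OO$ we have $F(x)\equiv x+F(0)\pmod{p^2}$. After replacing $F$ by its $p$th iterate, we therefore have $F(0)\equiv0\pmod{p^2}$. After doing so again, the chain rule also gives $F'(0)\equiv1\pmod{p^2}$. Put $\Delta(x,x')=(F(x')-F(x))/(x'-x)$. Telescoping gives
\[
\Psi(x)=\frac{F^p(x)-x}{F(x)-x}=\sum_{i=0}^{p-1}\ \prod_{0\leq j<i}\Delta\bigl(F^j(x),F^{j+1}(x)\bigr)\in\OO[[x]],
\]
where exponents denote iteration. At $x=0$ every factor is $1$ modulo $p^2$, so $\Psi(0)\equiv p\pmod{p^2}$. Also $\Psi$ is nonzero modulo $p$, since no iterate of $\bar f$ is the identity. So $\bar z$ lifts to a periodic point in a totally ramified extension $L'/L$.

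Applying Hensel's lemma backwards along the orbit, we obtain a preperiodic lift $y\in\PP^1(L')$ of $\bar y$. A Frobenius element of $L'$ acts on $\phi^{-1}(y)$ as it does on $\bar\phi^{-1}(\bar y)$, hence without a fixed point.
\end{proof}

\begin{proposition}\label{prop:backward}
For almost all $a$, the following holds. For every $n\geq0$ there is a $\beta\in f^{-n}(a)$ with $\beta\notin\phi(Y(K(\beta)))$.
\end{proposition}
\begin{proof}
Take $y$ from Lemma~\ref{lem:preperiodic}. By Chebotarev's theorem there is a set of good primes $\mathfrak P$ of $K(y)$, with completions $\QQ_p$ for distinct $p$ and with $\sum1/p=\infty$, at each of which $\bar y\notin\bar\phi(\bar Y(\FF_p))$. The forward orbit of $y$ is finite. So by Lemma~\ref{lem:sieve}, almost all $a$ have the property that for each point $o$ of this orbit, $(a\cdot o)_{\mathfrak P}=1$ at one of these primes.

Given such an $a$ and any $n$, take the prime belonging to $o=f^n(y)$. In integral coordinates centered at $y$ and $o$, Eisenstein's criterion applies to the series $f^n(x)-a$. So there is a $\beta\in f^{-n}(a)$ which reduces to $\bar y$ and lies in a totally ramified extension of $\QQ_p$. A point of $Y(K(\beta))$ over $\beta$ would reduce to a point of $\bar Y(\FF_p)$ over $\bar y$, and there is none.
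\end{proof}

\begin{corollary}\label{cor:full}
For each $m\geq1$, the group $D_a$ is $m$-full for almost all $a$.
\end{corollary}
\begin{proof}
The finitely many subgroups $M$ of Corollary~\ref{cor:maximal} satisfy $MG=A$, so they correspond to geometrically irreducible covers. Let $a\notin P$ satisfy Proposition~\ref{prop:backward} for all of them, and put $H=D_a$. Assume inductively that $H$ is transitive on $T_n$ and that $\pi_v(H_v)G=A$ for all $v\in T_n$. This holds for $n=0$.

Let $v\in T_n$ and $E=\pi_v(H_v)$. If $ER_m\neq A$, then $E$ lies in one of the groups $M$. By Lemma~\ref{lem:point}, $\beta_v$ lifts to a $K(\beta_v)$-point of the corresponding cover. Every point of $f^{-n}(a)$ is conjugate to $\beta_v$, so this contradicts the choice of $a$. Hence $ER_m=A$.

Since $R_m\subseteq G_{(1)}$, the group $E$ is transitive on $T_1$, and $E_xR_m=A_x$ for $x\in T_1$. Applying $\pi_x$ gives $\pi_x(E_x)G=A$. This is the inductive hypothesis at level $n+1$.
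\end{proof}

\section{Primitive Primes}\label{sec:primes}

\begin{definition}
Let $a\in\PP^1(K)\setminus P$. A prime $\p\notin S$ is \emph{primitive for $(a,b_{i,n})$} if $(a\cdot b_{i,n})_\p=1$ and $(a\cdot b)_\p=0$ for every other $b\in P_{n+1}$.
\end{definition}

We need a version of Beckmann's theorem~\cite{Bec} in which the set of excluded primes does not grow with $n$.

\begin{lemma}\label{lem:beckmann}
If $(a,b_{i,n})$ has a primitive prime $\p$, then $D_aR_{n+1}$ contains an inertia group over $b_{i,n}$.
\end{lemma}
\begin{proof}
Let $\OO$ be the completed maximal unramified extension of $\OO_\p$. Let $U\subset\PP^1_\OO$ be the complement of the closure of $P_{n+1}$. By Lemma~\ref{lem:gauss} and purity of the branch locus, the fixed field of $R_{n+1}$ defines a pro-\'etale cover of $U$. Its group $A/R_{n+1}$ has order prime to the residue characteristic.

Let $x$ be a coordinate on $\PP^1_\OO$ vanishing at $b_{i,n}$. No other point of $P_{n+1}$ has the same reduction, so $U'=\operatorname{Spec}\OO[[x]][1/x]$ maps to $U$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, every connected Galois cover of $U'$ of degree $e$ prime to the residue characteristic is obtained by adjoining $x^{1/e}$. Such a cover stays connected over the geometric punctured formal disc at $b_{i,n}$. It also stays connected over the point $a$, since $x(a)$ is a uniformizer of $\OO$. So, up to conjugacy, the image of $\pi_1(U')$ in $A/R_{n+1}$ is both the image of an inertia group over $b_{i,n}$ and the image of an inertia group at $\p$ in $D_a$.
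\end{proof}

\subsection{Low Levels}

\begin{proposition}\label{prop:low}
Among the $a\in\PP^1(K_0)\setminus P$ with $h(a)\leq\log B$, all but a proportion $O(1/\log\log B)$ have a primitive prime for every $(a,b_{i,n})$ with $d^n\leq(\log B)^2$.
\end{proposition}
\begin{proof}
There are $O(\log\log B)$ such points $b_{i,n}$, all of height $O((\log B)^2)$. Fix one. By~\eqref{eq:liouville}, it is congruent to another point of $P_{n+1}$ at $O((\log B)^3)$ primes. The reciprocals of their residue characteristics sum to $O(\log\log\log B)$. Discard these primes and $S$. The remaining primes of degree one give a set $\mathcal P$ as in Lemma~\ref{lem:sieve} with $\mu\gg\log\log B$. Any $\p\in\mathcal P$ with $(a\cdot b_{i,n})_\p=1$ is primitive. So the exceptional proportion for this point is $O((\log\log B)^{-2})$. Now sum over the points.
\end{proof}

\subsection{High Levels}

Call a pair $(a,n)$ \emph{admissible} if $a\in\PP^1(K)\setminus P$ and $h(a)\leq d^{n/2}$. We consider the inequalities
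\begin{align}
\wt\{\p\notin S:(a\cdot b_{i,n})_\p=1\}&\geq\tfrac12\hat h(b_i)\,d^n,\label{eq:simple}\\
\wt\{\p\notin S:a\equiv b_{i,n}\equiv b_{i',n-j}\bmod\p\}&\leq\varepsilon d^n,\qquad (i',j)\neq(i,0).\label{eq:common}
\end{align}

\begin{lemma}\label{lem:weights}
There are $m$, $n_0$ and $\varepsilon>0$, depending only on $f$, with the following property. Suppose $(a,n)$ is admissible, $n\geq n_0$, and \eqref{eq:simple} and \eqref{eq:common} hold for all $i,i'$ and $0\leq j\leq m$. Then every $(a,b_{i,n})$ has a primitive prime.
\end{lemma}
\begin{proof}
Let $\eta=\min_i\hat h(b_i)$. Choose $m$ with $d^{-m}\sum_i\hat h(b_i)\leq\eta/8$, and put $\varepsilon=\eta/(8r(m+1))$. By~\eqref{eq:liouville}, the primes at which $a$ meets $P_{n-m}$ have weight at most $\eta d^n/8+O(nd^{n/2})$. The remaining points of $P_{n+1}$ are covered by~\eqref{eq:common}. So the non-primitive primes counted in~\eqref{eq:simple} have weight at most $\eta d^n/4+O(nd^{n/2})$. This is less than $\eta d^n/2$ for large $n$.
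\end{proof}

For a divisor $D$ and a rational point $x$ outside it, let $N^{(1)}(D,x)$ be the weight of the set of $\p\notin S$ at which $x$ reduces into $D$. A change of model alters this by $O(1)$. The following is the case of rational points in \cite[Conjecture 2.3]{Voj}.

\begin{conjecture}[Vojta]\label{conj:vojta}
Let $X$ be a smooth projective variety over a number field $K$, with canonical divisor $K_X$. Let $D$ be a reduced normal crossings divisor, $L$ a big divisor, and $\epsilon>0$. Then
\[h_{K_X+D}(x)\leq N^{(1)}(D,x)+\epsilon h_L(x)+O(1)\]
for all $x\in X(K)$ outside a proper Zariski closed subset.
\end{conjecture}

We will treat the base point as one of the coordinates on $X$. The next lemma controls the exceptional sets that arise.

\begin{lemma}\label{lem:genus}
Let $C\subset\PP^1\times\PP^1$ be an irreducible curve over $\overline{K(t)}$ which is not defined over $\bar K$. Suppose both coordinates $u,w$ are nonconstant on $C$. Then for large $l$, every component of $(f^l\times f^l)^{-1}(C)$ has geometric genus at least two.
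\end{lemma}
\begin{proof}
The curve $C$ has only finitely many $\bar K$-points. Since $P$ is infinite, we can choose $b\in P$ such that none of these points has $w=b$, and such that $w$ is unramified over $b$ on the normalization $\tilde C$. Write $b=f^k(c)$ with $c$ critical and $k\geq1$.

Let $C_1$ be a normalized component of the cover of $\tilde C$ given by $f^k(w_1)=w$. Choose $Q\in C_1$ with $w_1(Q)=c$. Then $C_1\to\tilde C$ is ramified at $Q$. So $u:C_1\to\PP^1$ is ramified at $Q$, and $u(Q)\notin\PP^1(\bar K)$. Let $e$ be the degree of $u$ on $C_1$.

Let $C_2$ be a normalized component of the cover of $C_1$ given by $f^l(u_2)=u$, of degree $\delta$ over $C_1$. Then $\deg u_2=\delta e/d^l$. Since $u(Q)$ is not a critical value of $f^l$, the point $Q$ has $\delta$ preimages in $C_2$, and $u_2$ is ramified at each. By Riemann--Hurwitz,
\[2g(C_2)-2\geq\delta(1-2e/d^l),\]
which is positive for large $l$. There are finitely many choices of $C_1$, and for $l\geq k$ every component in the statement dominates some $C_2$.
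\end{proof}

\begin{proposition}\label{prop:high}
Assume Conjecture~\ref{conj:vojta} in dimension at most three. Then, with finitely many values of $a$ excluded, $(a,b_{i,n})$ has a primitive prime for every admissible pair $(a,n)$ and every $i$.
\end{proposition}
\begin{proof}
Call a set of admissible pairs \emph{negligible} if it involves finitely many $a$. By Northcott's theorem, a set on which $n$ is bounded is negligible. Fix $i,i',j$ and $\varepsilon$, and write $x_n=b_{i,n}$ and $y_n=b_{i',n-j}$, so that $x_n\neq y_n$. By Lemma~\ref{lem:weights}, it suffices to prove \eqref{eq:simple} and \eqref{eq:common} outside a negligible set.

We use the following observation repeatedly, for $x$ and for $y$. For fixed $k$, any bound $h(x_{n-k})=O(h(a)+1)$ bounds $n$. Hence the pairs for which $(x_{n-k},a)$ lies on a given curve in $(\PP^1)^2$ are negligible, since on each component either $a$ is constant or such a bound holds. The same then applies to $(x_{n-k},y_{n-k},a)$ and curves in $(\PP^1)^3$.

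Fix $k$ with $d^k\geq24$ and $12d^{-k}\max_i\hat h(b_i)\leq\varepsilon$. Put $u=x_{n-k}$ and $w=y_{n-k}$.

\emph{Simple primes.} Apply the conjecture on $(\PP^1)^2$ to the smooth divisor $D_1=\{f^k(u)=a\}$, with $L=\OO(1,1)$ and $\epsilon=1$. Outside a negligible set,
\[N^{(1)}(D_1,(u,a))\geq(d^k-3)h(u)-2h(a)-O(1).\]
Subtract~\eqref{eq:liouville} for $a$ and $x_n$ from twice this inequality. The primes of multiplicity one then have weight at least
\[(d^k-6)h(u)-5h(a)-O(1)\geq\tfrac34\hat h(b_i)d^n-O(d^{n/2}).\]
This gives~\eqref{eq:simple}.

\emph{Common primes.} On $X=(\PP^1)^3$, let $D=D_1+D_2$, where $D_2=\{f^k(w)=a\}$. This divisor has normal crossings away from the finitely many fibers on which $a$ is a critical value of $f^k$. Take a log resolution $X'\to X$ which is an isomorphism away from those fibers, and let $D'$ be the strict transform of $D$. Then $K_{X'}+D'$ differs from the pullback of $K_X+D$ by a divisor supported in those fibers. Away from them, such a divisor has height $O(h(a)+1)$. So the conjecture on $X'$ gives
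\[N^{(1)}(D,(u,w,a))\geq(d^k-3)(h(u)+h(w))-O(h(a)+1)\]
outside a proper closed subset of $X$. The weight in~\eqref{eq:common} equals $N^{(1)}(D_1)+N^{(1)}(D_2)-N^{(1)}(D)$. By~\eqref{eq:liouville} it is at most
\[3(h(u)+h(w))+O(h(a)+1)\leq\tfrac12\varepsilon d^n+O(d^{n/2}).\]

\emph{The exceptional set.} It remains to treat the pairs for which $(u,w,a)$ lies on a fixed irreducible surface $W\subset X$. We may assume $W$ is geometrically irreducible, since otherwise its rational points lie on a curve. If the equation of $W$ omits $u$ or $w$, the observation above applies.

Suppose the equation omits $a$. Then $(x_n,y_n)$ lies on a fixed irreducible curve $\Theta=0$, which cannot be the diagonal. So $\Theta(a,a)\neq0$ for all but finitely many $a$. In homogeneous coordinates, every prime counted in~\eqref{eq:common} divides $\Theta(a,a)$. These primes therefore have weight $O(h(a)+1)$, which suffices.

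Finally, suppose the equation involves all three variables. The components of the geometric generic fiber of $W$ over the $a$-line are conjugate. So $u$ and $w$ are nonconstant on each of them. None is defined over $\bar K$, since its equation would then divide that of $W$. Choose $l$ as in Lemma~\ref{lem:genus}. The point $(x_{n-k-l},y_{n-k-l},a)$ lies on a component of $(f^l\times f^l\times\mathrm{id})^{-1}(W)$, which we may again assume is geometrically irreducible.

Let $W'$ be a resolution of this component, and $F$ the class of a fiber over the $a$-line. By the choice of $l$, the divisor $K_{W'}$ is ample on the generic fiber. So $L=K_{W'}+cF$ is big for large $c$. The conjecture with $D=0$ and $\epsilon=1/2$ gives $h_L\leq2c\,h(a)+O(1)$ outside a curve. Since $L$ is big, we get $h(x_{n-k-l})=O(h(a)+1)$ outside a curve. So these pairs are negligible too.
\end{proof}

\section{Main Results}

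\begin{theorem}\label{thm:main}
Let $f$ be a post-critically infinite rational map over a number field $K_0$. Suppose that either
\begin{enumerate}
\item[(1)] the geometric pfIMG of $f$ is small, or
\item[(2)] Vojta's Conjecture~\ref{conj:vojta} holds in dimension at most three.
\end{enumerate}
Then the specialization at $a$ is surjective for almost all $a\in\PP^1(K_0)$.
\end{theorem}
\begin{proof}
In case (1), take $m$ from Proposition~\ref{prop:smallfull}. By Corollary~\ref{cor:full}, $D_a$ is $(m+1)$-full for almost all $a$, and then $D_a=A$.

In case (2), consider the points with $h(a)\leq\log B$. Proposition~\ref{prop:low} treats the levels with $d^n\leq(\log B)^2$. At all other levels $(a,n)$ is admissible, so Proposition~\ref{prop:high} applies. Together with Corollary~\ref{cor:full}, this shows that for a proportion $1-o(1)$ of these points, $D_a$ is $1$-full and every $(a,b_{i,n})$ has a primitive prime. For such $a$, Lemma~\ref{lem:beckmann} and Proposition~\ref{prop:inertia} give
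\[A=D_aR_1=D_aR_2=D_aR_3=\cdots.\]
Since $R_n\subseteq A_{(n)}$ and $D_a$ is closed, $D_a=A$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Unconditional Families}

\begin{corollary}\label{cor:examples}
Let $f$ be post-critically infinite. Suppose that no abelian composition factor of the geometric monodromy group of $f$ has order dividing the local degree of $f$ at a wandering critical point. Then, unconditionally, almost all specializations are surjective. In particular, this holds whenever the geometric monodromy group is a nonabelian simple group.
\end{corollary}
\begin{proof}
The monodromy group is $G_1=G/G_{(1)}$. Each $G_{(n)}/G_{(n+1)}$ is a subdirect product of normal subgroups of $G_1$. So every composition factor of $G$, and hence of its normal subgroup $R$, is a composition factor of $G_1$. Suppose $R$ had a quotient of prime order $\ell$. Then $\ell$ would also divide the order of one of the inertia groups generating $R$, and hence a local degree at a wandering critical point. This is excluded, so $R=R'$. By Corollary~\ref{cor:small} the group $G$ is small, and Theorem~\ref{thm:main}(1) applies.
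\end{proof}

\begin{example}
Let $d\geq5$ be odd. Let $f$ be a polynomial of degree $d$ whose finite critical points have local degree three and distinct images. Its monodromy group is transitive and generated by $3$-cycles, so it is $A_d$. The corollary applies as soon as one critical point wanders. An example over $\QQ$ is $f(x)=3x^5-10x^3+15x$, whose critical values $\pm8$ escape to infinity. The corollary also covers every post-critically infinite map with monodromy $S_d$, $d\geq5$, whose wandering critical points have odd local degree.
\end{example}

\begin{remark}\label{rem:sharp}
In case (1), our proof shows that finitely many congruences on $a$ can force surjectivity. This is impossible for a post-critically infinite map $x^2+c$. Put $c_n=f^n(0)$, so that $\sqrt{c_n-t}\in\Omega$ for $n\geq2$. Take any $a_0\in K\setminus P$ and any finite set of places. By the pigeonhole principle, some ratio $(c_n-a_0)/(c_m-a_0)$ with $n>m\geq2$ is a square at all these places. Approximate its square roots by $y\in K$, and solve $c_n-a=y^2(c_m-a)$. This gives a non-surjective base point as close to $a_0$ as we like at these places.
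\end{remark}

\subsection{Finite Index from $abc$}

Over fields of large degree, \eqref{eq:common} holds for an elementary reason, and only the one-dimensional case of Vojta's conjecture is needed. We assume here that $G/R$ is finite. This holds if the critical values, other than $\infty$ in the case of a polynomial, have pairwise disjoint infinite orbits: we may then take them as the $b_i$, so $|P_0|\leq1$ and $R=G$. By \cite[Theorem 1.2]{Zhu} it also holds for every polynomial whose finite critical points all wander.

\begin{corollary}
Suppose $G/R$ is finite, and assume the $abc$ conjecture for number fields. If $[K_0:\QQ]$ is sufficiently large in terms of $f$, then the specialization at $a$ has finite index for almost all $a\in\PP^1(K_0)$.
\end{corollary}
\begin{proof}
Almost all $a$ generate $K_0$ over $\QQ$ and have $1$-full $D_a$. Fix such an $a$. The $abc$ conjecture implies Conjecture~\ref{conj:vojta} for $X=\PP^1$~\cite{Elk}. Applying it to the divisor $f^{-k}(a)$ gives~\eqref{eq:simple} for large $n$, by the calculation in Proposition~\ref{prop:high}.

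Let $K_1$ be generated over $\QQ$ by the coefficients and critical points of $f$. Then $K=K_1(a)$; put $\delta=[K:K_1]$. At all but finitely many primes $\mathfrak q$ of $K_1$, the minimal polynomial of $a$ has separable reduction. So at most one $\p$ over $\mathfrak q$ satisfies $a\equiv b_{i,n}$, and it has relative degree one. If $\p$ is counted in~\eqref{eq:common}, then $b_{i,n}\equiv b_{i',n-j}$ modulo $\mathfrak q$. By~\eqref{eq:liouville} over $K_1$, the weight in~\eqref{eq:common} is at most $2\delta^{-1}d^n\max_i\hat h(b_i)+O(1)$.

If $\delta$ is large in terms of $f$, Lemma~\ref{lem:weights} therefore supplies primitive primes for all large $n$. By Lemma~\ref{lem:beckmann} and Proposition~\ref{prop:inertia}, the chain $D_aR_n$ stabilizes, so $D_a$ contains some $R_n$. Finally $R_n$ is open in $G$, because $G_{(n)}/R_n$ embeds in $(G/R)^{T_n}$.
\end{proof}

\end{document}
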